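\documentclass[prd,tightenlines,nofootinbib]{revtex4}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Simplicity constraints in the continuum:\\ from the 3d toy-model to Lorentzian Loop Quantum Gravity}
\author{Claude}
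\date{Autonomous unpublished manuscript}


\begin{abstract}
When the vielbein and the connection are treated as independent fields, first order gravity has second class constraints, the simplicity constraints. Loop Quantum Gravity solves them before quantization. Charles showed that, for 3d Euclidean gravity on a fixed graph, one half of them can instead be imposed on the quantum states by gauge unfixing. The continuum, the other half of the constraints and the 3+1d theory were left open.

We impose all the simplicity constraints, primary and secondary, in the continuum quantum theory, both for the 3d model and for the Lorentzian Holst action without the time gauge. An explicit canonical transformation turns them into conjugate half-densities. They are then self-adjoint operators, they admit a background independent Gupta-Bleuler condition, and the solutions form the Hilbert space of Loop Quantum Gravity.

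We also prove that such a change of variables is necessary. If the constraints are kept as differential forms, their Weyl algebra has exactly three extremal states invariant under gauge transformations and diffeomorphisms. Two of them are gauge unfixings, which again give Loop Quantum Gravity, and the third imposes nothing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hamiltonian analysis of first order gravity produces second class constraints. The primary ones say that the momentum $B$ of the Lorentz connection is built from a vielbein, and the secondary ones remove a part of the torsion. Loop Quantum Gravity (LQG) solves them classically. In the time gauge, this leads to the Ashtekar-Barbero variables \cite{Barbero,Holst}. The same reduction can be done without fixing the gauge \cite{BarroseSa,CianfraniMontani,Montesinos} or replaced by Dirac brackets \cite{Alexandrov}. One would like to know whether the constraints can also be imposed after quantization, and whether the result is the same theory.

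Two partial answers are known. The first is gauge unfixing \cite{MitraRajaraman}, where half of the constraints are kept as first class constraints and the other half are dropped. Bodendorfer, Thiemann and Thurn applied it to the Palatini action \cite{BTT2}. The secondary constraints are the ones they drop, and their quantization uses a compact internal group \cite{BTT3}. The second answer is the Gupta-Bleuler method, which has been applied to the primary constraints on graphs and at corners \cite{Wieland,DFLS,FGP}. To our knowledge, neither approach has produced a continuum theory in which the primary and the secondary constraints are both operators and are both imposed.

\medskip

Charles \cite{Charles} isolated the problem in a toy-model: 3d Euclidean gravity in which the triad $e$ has its own momentum $X$, with the second class constraints $X=0$ and $B=e$. He quantized it on a fixed graph, kept $X=0$ by gauge unfixing and recovered standard 3d quantum gravity. He also identified what prevents one from going further. His holonomies take values in a non-compact group, which obstructs the projective limit. His discretization has no variable for $B-e$. And a Gupta-Bleuler condition adds conjugate constraints, which in general have different tensor types, so that it seems to require a background metric. For the 3+1d theory he listed the constraints and left their quantization open.

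In this paper we remove these restrictions. All of our results hold in the continuum, for the 3d model and for the Lorentzian Holst action in 3+1d.
\begin{enumerate}
\item An explicit covariant canonical transformation splits the extended phase space into the usual one and a conjugate pair of differential forms $(S,Q)$. The second class constraints are exactly $S=Q=0$ (Theorem \ref{thm:normal}).
\item The dynamical triad converts $S$ and $Q$ into half-densities. All the constraints can then be imposed together, by a Gupta-Bleuler condition or a master constraint, and the result is LQG (Theorem \ref{thm:GB}).
\item Without this conversion, either $S$ or $Q$ can be imposed strongly, and the result is again LQG. We classify the invariant states of the Weyl algebra of $(S,Q)$, with no continuity assumption. It follows that these two gauge unfixings are the only invariant ways of imposing the constraints in this algebra (Theorems \ref{thm:states} and \ref{thm:rigid}).
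\end{enumerate}
These are statements about the simplicity constraints. The Hamiltonian constraint of the reduced theory is the usual one, and we have nothing new to say about its quantization.

\medskip

Several ingredients come from earlier work. In finite dimensions, canonical coordinates adapted to second class constraints always exist locally \cite{MaskawaNakajima}. Here they must also be local in space, covariant and of unrestricted range. In 3d, the gravitational pair is the one found in \cite{Charles} from the Dirac brackets. Half-densities were used by Thiemann for fermions \cite{ThiemannFermions} and, recently, to build background independent Fock representations of gravity coupled to scalar fields \cite{ThiemannFock}. We apply his idea to the constraints alone, which requires no matter. The two unfixed representations are of the type introduced by Thirring and Narnhofer \cite{ThirringNarnhofer}, and the algebraic treatment of second class constraints goes back to Grundling and Hurst \cite{GrundlingHurst}. Our classification is an analogue of the uniqueness theorem for the holonomy-flux algebra \cite{LOST}. The closest result we know of is due to Ashtekar \cite{Ashtekar}: the canonical algebra of geometrodynamics has no diffeomorphism invariant state, while its exponentiated version has one. Both of these works rely on finite second moments for their uniqueness or non-existence statements. A general state of a Weyl algebra has no such moments, so our proof is different.

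The paper is organized as follows. Section \ref{sec:classical} contains the classical transformations. In section \ref{sec:quantum}, we define the Hilbert spaces and impose the constraints. Section \ref{sec:outlook} discusses what remains open and section \ref{sec:conclusion} concludes. The classification of the invariant states is proved in appendix \ref{app:states}.

\section{Classical setup}
\label{sec:classical}

\subsection{Conventions}

Space is a closed, connected and oriented manifold $\Sigma$ of dimension $d=2$ or $d=3$, and the gauge bundle is trivial. For $d=2$, the gauge group is $G=\SU(2)$ and its Lie algebra is $\mathfrak{g}=\R^3$, with the Euclidean pairing. For $d=3$, it is $G=\SL(2,\CC)$, acting through $\SO(3,\CC)$ on $\mathfrak{g}=\CC^3$. We regard $\CC^3$ as a real vector space with the pairing $\re(v^iw^i)$. The pairing is understood in wedge products. As in \cite{Charles}, we discard the time components of the fields together with their vanishing momenta.

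We write $\theta\simeq\theta'$ when two symplectic potentials differ by an exact variation, and $\cC$ for the surface defined by the second class constraints. We are looking for variables in which
\be
\label{eq:normal}
\theta\simeq\theta_{\rm grav}+\int_\Sigma Q\wedge\delta S,\qquad \cC=\{S=0,\ Q=0\},
\ee
where $Q$ is a $\mathfrak{g}$-valued one-form, $S$ is a $\mathfrak{g}$-valued $(d-1)$-form, and $\theta_{\rm grav}$ involves neither of them.

Our main tool is the point transformation. Suppose that $\theta=\int p\cdot\delta y$ and that $y\mapsto y'$ is a diffeomorphism between the finite dimensional spaces in which the fields take their values. Then the equation $p\cdot\delta y=p'\cdot\delta y'$ defines new momenta $p'$ and a canonical transformation. If $y\mapsto y'$ commutes with $G$ and with the changes of spatial frame $\GL^+(d,\R)$, the canonical transformation commutes with gauge transformations and diffeomorphisms.

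\subsection{Simplicity constraints in 3d}

We dualize the momenta $B$ and $X$ of $\omega$ and $e$ into one-forms. The model of \cite{Charles} has the potential
\be
\theta=\int_\Sigma B\wedge\delta\omega+X\wedge\delta e
\ee
and the second class constraints $X=0$ and $B=e$. Let us set
\be
A=\omega+X,\qquad S=B-e,\qquad Q=-X .
\ee
Since $X\wedge\delta B=\delta(X\wedge B)+B\wedge\delta X$, we find
\be
\label{eq:3d}
\theta\simeq\int_\Sigma B\wedge\delta A+Q\wedge\delta S ,
\ee
which has the form \eqref{eq:normal}. On $\cC$ we have $(A,B)=(\omega,e)$, so the remaining constraints are the Gauss and flatness constraints of the pair $(A,B)$.

\subsection{Simplicity constraints in 3+1d}

We write the real Lorentz connection as a $\CC^3$-valued one-form $\omega^i_a$. Its real and imaginary parts are the rotation and boost components, so no reality condition is involved. Let $\cZ^a_i(e)$ be the self-dual part of $\epsilon^{abc}e^I_be^J_c$. We normalize it so that, in the time gauge $e^0_a=0$, it is the densitized triad $E^a_i=\frac12\epsilon^{abc}\epsilon_{ijk}e^j_be^k_c$. With a choice of units and of sign for the real Immirzi parameter $\gamma\neq0$, the kinetic term of the Holst action is $\re(c\,\cZ^a_i(e)\,\dot\omega^i_a)$, where
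\be
c=\frac1\gamma-\ii .
\ee
We trade the 18 real components of $B$ for a complex matrix $Z^a_i$, in such a way that the potential of the extended phase space is
\be
\theta=\int_\Sigma \re\left(c\,Z^a_i\,\delta\omega^i_a\right)+X^a_I\,\delta e^I_a .
\ee
The second class constraints are derived in appendix A of \cite{Charles}. There are $12+18+6=36$ of them per point:
\be
\label{eq:constraints4d}
X^a_I=0,\qquad Z^a_i=\cZ^a_i(e),\qquad \Theta^{ab}\equiv q^{c(a}e_{cI}T^{b)I}=0 .
\ee
Here $q_{ab}$ is the spatial metric and $T^{bI}=\epsilon^{bcd}\nabla_ce^I_d$ is the spatial torsion. On $\cC$, we take the three vectors $e_a^I$ to span a spacelike hyperplane and to be positively oriented. We reach \eqref{eq:normal} in four steps.

\subsubsection{Removing the derivatives}

An invertible complex $Z$ is the densitized triad of a complex cotriad $\vartheta^i$, which is defined locally and up to a sign. The equation $\dd\vartheta^i+\epsilon^i{}_{jk}\Gamma^j\wedge\vartheta^k=0$ defines a connection $\Gamma[Z]$ that does not depend on this sign. Varying the equation and taking the wedge product with $\vartheta^i$ gives
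\be
\label{eq:Gamma}
\epsilon_{ijk}\,\delta\Gamma^i\wedge\vartheta^j\wedge\vartheta^k=\dd(\vartheta^i\wedge\delta\vartheta^i),\qquad\text{hence}\qquad\int_\Sigma Z^a_i\,\delta\Gamma^i_a[Z]=0 .
\ee
This is the complex version of the identity behind the Ashtekar-Barbero variables. In terms of the tensor $C=\omega-\Gamma[Z]$, we get
\be
\label{eq:cotangent}
\theta\simeq\int_\Sigma-\re\left(c\,C^i_a\,\delta Z^a_i\right)+X^a_I\,\delta e^I_a .
\ee
We can now perform point transformations on the pair $(Z,e)$.

\subsubsection{Projecting onto simple momenta}

We regard $Z$ as a matrix whose rows carry the internal index. Let $\mathcal{N}$ be the set of matrices $\tilde Z$ such that $m=\tilde Z^T\tilde Z$ is real positive definite and $\det\tilde Z>0$. The matrix $\tilde Zm^{-1/2}$ lies in $\SO(3,\CC)$. Splitting it into a boost and a rotation gives a unique decomposition
\be
\label{eq:boost}
\tilde Z=b(n)\,E,\qquad E\in\GL^+(3,\R),
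\ee
where $b(n)$ is the pure boost that takes a fixed unit timelike vector $n_0$ to $n$. Similarly, a spacelike and positively oriented $e^I_a$ is, in a unique way, a pure boost of a triad in the time gauge. So $\cZ$ is a diffeomorphism from the set of such $e^I_a$ onto $\mathcal{N}$. We write $\tilde e=\cZ^{-1}(\tilde Z)$.

For $\tilde Z\in\mathcal{N}$ and any real symmetric matrix $s^{ab}$, we define
\be
\label{eq:tube}
Z=\tilde Z\,M^{1/2},\qquad M=1+\frac1c\,m^{-1}s .
\ee
The matrix $m^{-1}s$ is diagonalizable with real eigenvalues and $c$ is not real. The spectrum of $M$ therefore avoids $(-\infty,0]$, and the principal square root is analytic in $(\tilde Z,s)$. From $M^Tm=mM$ we get $(M^{1/2})^Tm=mM^{1/2}$, and so
\be
\label{eq:ZZ}
Z^TZ=m+\frac sc .
\ee
Conversely, $1$ and $1/c$ are independent over $\R$, so \eqref{eq:ZZ} defines real symmetric matrices $m$ and $s$ for every $Z$. If $m$ is positive definite, then $\tilde Z=ZM^{-1/2}$ satisfies $\tilde Z^T\tilde Z=m$. Hence \eqref{eq:tube} is a diffeomorphism from $\mathcal{N}\times\R^6$ onto the open set
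\be
\mathcal{U}=\left\{Z\ :\ m>0,\ \det(ZM^{-1/2})>0\right\}.
\ee
From now on, we restrict the phase space to $Z\in\mathcal{U}$. This domain is invariant, it contains $\cC$, and it leaves $e$, $X$ and $\omega$ arbitrary.

\subsubsection{Primary constraints}

Let $\cZ'$ be the derivative of $\cZ$. We define
\be
\label{eq:S4d}
S=\cZ'(\tilde e)\,(\tilde e-e)+\frac1{2c}\,\tilde Zm^{-1}s .
\ee
This is a $\CC^3$-valued vector density, that is a $\mathfrak{g}$-valued two-form. It agrees with $Z-\cZ(e)$ to first order around $\cC$.

At fixed $\tilde Z$, the map $(\tilde e-e,s)\mapsto S$ is linear from $\R^{12}\oplus\R^6$ to $\CC^9$. The first term of \eqref{eq:S4d} is tangent to $\mathcal{N}$, so $\tilde Z^TS+S^T\tilde Z$ is the sum of a real matrix and of $s/c$. Thus $S=0$ implies $s=0$, and then $e=\tilde e$ because $\cZ'(\tilde e)$ is injective. The linear map is therefore bijective. It follows that
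\be
(Z,e)\longmapsto(E,n,S)
\ee
is a covariant diffeomorphism, that $S$ ranges over all of $\CC^9$, and that $S=0$ is equivalent to $Z=\cZ(e)$ with $e$ positively oriented. The associated point transformation defines momenta $K$, $\pi$ and $Q$ through
\be
\label{eq:4d}
\theta\simeq\int_\Sigma-K^i_a\,\delta E^a_i+\pi\cdot\delta n+Q\wedge\delta S .
\ee

\subsubsection{Secondary constraints}

It remains to identify the equation $Q=0$ at a point where $S=0$. It says that the integrand of \eqref{eq:cotangent} vanishes on all the variations that keep $\tilde Z$ fixed. In these variations $\delta e$ is arbitrary, and $\delta Z=\frac1{2c}\tilde Zm^{-1}\delta s$ with $\delta s$ an arbitrary real symmetric matrix. The factor $c$ cancels, which is why we included it in \eqref{eq:tube}. So $Q=0$ is equivalent to
\be
\label{eq:Qzero}
X^a_I=0,\qquad\re\left(C^T\tilde Zm^{-1}\right)_{(ab)}=0 .
\ee
The second equation and $\Theta^{ab}$ are both Lorentz invariant, so we may compare them in the time gauge. There, $\Gamma[Z]$ is the real spin connection of the triad and $\tilde Zm^{-1}=e/\det e$. If we write $\re C^j=\kappa^{jl}e^l$, the second equation of \eqref{eq:Qzero} reads $\kappa^{(jl)}=0$. The torsion is
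\be
T^i=\epsilon_{ijk}\,\kappa^{jl}\,e^l\wedge e^k=\left(\delta^{il}\operatorname{tr}\kappa-\kappa^{li}\right)\star e^l ,
\ee
and $\Theta^{ab}=0$ says that the matrix in parentheses has no symmetric part. Taking the trace gives $\operatorname{tr}\kappa=0$, so this is also equivalent to $\kappa^{(jl)}=0$. The surface $S=Q=0$ is thus exactly $\cC$.

Finally, we set $A=\Gamma[E]+\gamma K$. By \eqref{eq:Gamma}, the first term of \eqref{eq:4d} becomes $\gamma^{-1}E\,\delta A$. A local Lorentz transformation $\Lambda$ sends $n$ to $\Lambda n$ and acts on $(A,E)$ as the $\SU(2)$ gauge transformation given by the Wigner rotation
\be
w(\Lambda,n)=b(\Lambda n)^{-1}\,\Lambda\,b(n).
\ee
On $\cC$ and for $n=n_0$, comparing \eqref{eq:cotangent} with \eqref{eq:4d} gives $K=\re(cC)$. Hence $A=\re\omega+\gamma\im\omega$, which is the Ashtekar-Barbero connection. We have proved the following.

\begin{theorem}
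\label{thm:normal}
The 3d model, and the Lorentzian Holst theory on the domain $Z\in\mathcal{U}$, are brought to the form \eqref{eq:normal} by a local, invertible and covariant canonical transformation. The fields $S$ and $Q$ have unrestricted range, and
\be
\theta_{\rm grav}=\int_\Sigma B\wedge\delta A\quad(d=2),\qquad
\theta_{\rm grav}=\int_\Sigma\frac1\gamma E^a_i\,\delta A^i_a+\pi\cdot\delta n\quad(d=3).
\ee
\end{theorem}

On $\cC$, the vector and Hamiltonian constraints are Lorentz invariant and can be evaluated in the time gauge. Up to the Gauss constraint, they are then the usual functions of $(A,E)$ \cite{Holst}. We extend them away from $\cC$ as these same functions, and we do likewise for the flatness constraint in 3d. This does not change the full constraint surface, and the extended constraints commute with $S$ and $Q$.

\subsection{Half-densities}
\label{sec:half}

A Gupta-Bleuler condition requires an invariant positive norm on the constraints. The dynamical triad can provide one. In 3+1d, we define
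\be
\phi=(\det E)^{1/4}\;b(n)^{-1}\,S\,E^{-1}.
\ee
This is a complex $3\times3$ matrix with two internal indices. Since $\det E$ has weight two, $\phi$ is a scalar density of weight $1/2$. Lorentz transformations act by $\phi\mapsto w\phi w^{-1}$ and preserve the norm $\operatorname{tr}(\phi^\dagger\phi)$.

In 3d, we restrict to non-degenerate $B$. Let $q_{ab}=B_a\cdot B_b$ and let $\nu$ be the unit vector along $B_1\times B_2$. We define
\be
Y^{ij}=(\det q)^{1/4}q^{ab}B^i_aS^j_b,\qquad\phi=Y+Y^T+\left(\epsilon_{ijk}\nu^iY^{jk}\right)\nu\nu^T .
\ee
The map $S\mapsto Y$ is a bijection onto the matrices that satisfy $\nu_iY^{ij}=0$. If $\phi=0$, contracting twice with $\nu$ gives $\epsilon_{ijk}\nu^iY^{jk}=0$. Then $Y$ is antisymmetric and orthogonal to $\nu$, and its only component vanishes. So $S\mapsto\phi$ is a linear bijection onto the symmetric $3\times3$ matrices. Again, $\phi$ is a half-density on which the gauge group acts by conjugation with a rotation.

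In both cases, we have $S=D(y)\phi$, where $y$ stands for $(E,n)$ or for $B$ and $D(y)$ is an invertible covariant linear map. This is one more point transformation:
\be
Q\wedge\delta S=\Pi\cdot\delta\phi+Q\wedge\left(\partial_yD\,\delta y\right)\phi,\qquad\Pi=D(y)^TQ .
\ee
The last term is absorbed by shifting $A$ and $\pi$ by tensors bilinear in $\phi$ and $\Pi$. We call the new variables $A'$ and $\pi'$. The field $A'$ is still a connection and it equals $A$ on $\cC$. When we use these variables, we extend the first class constraints as functions of $A'$. We obtain
\be
\label{eq:half}
\theta\simeq\theta'_{\rm grav}+\int_\Sigma\Pi\cdot\delta\phi,\qquad\cC=\{\phi=0,\ \Pi=0\},
\ee
where $\phi$ and $\Pi$ are half-densities with values in the same Euclidean space $\R^N$. We have $N=6$ in 3d and $N=18$ in 3+1d.

\section{Quantum theory}
\label{sec:quantum}

\subsection{Hilbert space and observables}

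As is usual in LQG, the diffeomorphisms are semianalytic \cite{LOST}, and the non-degeneracy of the triad is not imposed on quantum states. Diffeomorphisms preserve the orientation. Gauge transformations, test fields and the field $n$ are continuous.

Let $\cH_{\rm AL}$ be the Ashtekar-Lewandowski Hilbert space of $\SU(2)$ \cite{AL}, which contains all graphs. It carries the holonomies and fluxes of the gravitational pair, and unitary actions of the gauge transformations and diffeomorphisms. We set
\be
\cH_{\rm grav}=\cH_{\rm AL}\quad(d=2),\qquad\cH_{\rm grav}=\ell^2(\mathfrak{N})\otimes\cH_{\rm AL}\quad(d=3),
\ee
where $\mathfrak{N}$ is the set of fields $n$. On $\ell^2(\mathfrak{N})$, the functions of $n$ act by multiplication and the exponentiated momenta act by $|n\rangle\mapsto|\Lambda n\rangle$.

For the constraints, we use the variables \eqref{eq:half}. Square integrable half-densities with values in $\CC^N$ form a Hilbert space without any choice of volume form. Let $\mathcal{F}$ be its bosonic Fock space and $\Omega$ the vacuum. For a real half-density $f$, the operators
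\be
\hat\phi(f)=\frac{a(f)+a^\dagger(f)}{\sqrt2},\qquad\hat\Pi(f)=\frac{a(f)-a^\dagger(f)}{\ii\sqrt2}
\ee
are self-adjoint and obey $[\hat\phi(f),\hat\Pi(g)]=\ii\int f\cdot g$. The Hilbert space of the extended theory is
\be
\cH=\cH_{\rm grav}\otimes\mathcal{F}.
\ee
Diffeomorphisms and local rotations act unitarily on half-densities. They therefore act unitarily on $\mathcal{F}$, preserve the particle number and fix $\Omega$. In 3+1d, a local Lorentz transformation acts by
\be
\label{eq:Lorentz}
U_\Lambda\left(|n\rangle\otimes\psi\otimes\xi\right)=|\Lambda n\rangle\otimes U_{w(\Lambda,n)}\psi\otimes U_{w(\Lambda,n)}\xi .
\ee
This is a unitary representation, because $w(\Lambda\Lambda',n)=w(\Lambda,\Lambda'n)\,w(\Lambda',n)$.

\subsection{Implementation of the constraints}

The combination $\phi+\ii\Pi$ is covariant, so we can impose the Gupta-Bleuler conditions
\be
\label{eq:GB}
\left(\hat\phi(f)+\ii\hat\Pi(f)\right)\Psi=\sqrt2\,a(f)\Psi=0\qquad\text{for all }f .
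\ee
Their solutions form the subspace $\cH_{\rm grav}\otimes\Omega$. The operators $\hat\phi(f)$ and $\hat\Pi(f)$ change the particle number by one, so their matrix elements between solutions vanish.

We can also use a master constraint \cite{Phoenix}. The function $\mathsf{M}=\frac12\int(\phi^2+\Pi^2)$ is the integral of a gauge invariant density of weight one, and it vanishes exactly on $\cC$. Its normal ordered quantization is the number operator of $\mathcal{F}$. Its kernel is again $\cH_{\rm grav}\otimes\Omega$.

In 3d, this kernel is $\cH_{\rm AL}$ with its usual operators and symmetries. In 3+1d, we still have to solve the Lorentz Gauss constraint, which goes as in \cite{CianfraniMontani}. The orbits of $n$ are infinite, so we look for solutions among all the maps $n\mapsto\Psi(n)\in\cH_{\rm AL}$. By \eqref{eq:Lorentz}, invariance means
\be
\Psi(\Lambda n)=U_{w(\Lambda,n)}\Psi(n).
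\ee
Since $w(b(n),n_0)=1$, we get $\Psi(n)=\Psi(n_0)$ for all $n$. Taking $\Lambda$ in the stabilizer of $n_0$ shows that $\Psi(n_0)$ is $\SU(2)$ invariant. Conversely, every $\SU(2)$ invariant vector gives a solution. The scalar product is $\langle\Psi(n)|\Psi'(n)\rangle$, which does not depend on $n$. This gives our main existence result.

\begin{theorem}
\label{thm:GB}
For the 3d model and for the Lorentzian Holst theory, a complete set $(\phi,\Pi)$ of second class constraints is represented on $\cH$ by self-adjoint operators with the classical commutation relations. Gauge transformations and diffeomorphisms act unitarily. The Gupta-Bleuler conditions and the master constraint select the same closed invariant subspace, on which all the matrix elements of the constraints vanish. Once the Gauss constraint is solved, this subspace gives the gauge invariant Hilbert space of LQG, with the usual action of the gauge invariant holonomy-flux observables and of the diffeomorphisms.
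\end{theorem}

The remaining first class constraints depend only on the gravitational pair. Any gauge invariant quantization of them in LQG therefore acts on the factor $\cH_{\rm AL}$ and has the same solutions as in LQG.

\subsection{Gauge unfixing}

Let us go back to the forms $S$ and $Q$. We smear them with pairs $f=(\alpha,\beta)$, made of a $\mathfrak{g}$-valued one-form and a $\mathfrak{g}$-valued $(d-1)$-form:
\be
\Phi(f)=\int_\Sigma\alpha\wedge S+Q\wedge\beta,\qquad
\{\Phi(f),\Phi(f')\}=\sigma(f,f')\equiv\int_\Sigma\alpha\wedge\beta'-\alpha'\wedge\beta .
\ee
We call $T$ the space of these pairs. We write $T_S$ for the subspace $\beta=0$, which smears $S$, and $T_Q$ for the subspace $\alpha=0$. The Weyl algebra is generated by unitaries $W(f)$, which stand for $e^{\ii\Phi(f)}$ and satisfy
\be
W(f)W(g)=e^{-\frac\ii2\sigma(f,g)}\,W(f+g).
\ee
A gauge transformation or a diffeomorphism $u$ acts by $W(f)\mapsto W(uf)$.

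To keep the constraint $S$, we represent this algebra on $\ell^2(T_Q)$:
\be
\label{eq:unfixed}
W(f)|g\rangle=e^{-\ii\sigma(f,g)}|g\rangle\quad(f\in T_S),\qquad W(g')|g\rangle=|g+g'\rangle\quad(g'\in T_Q).
\ee
The symmetries act by $|g\rangle\mapsto|ug\rangle$. The smeared operators $\hat S$ exist and are diagonal. As $\sigma$ is non-degenerate, their common kernel is spanned by $|0\rangle$. The solutions of $\hat S=0$ in $\cH_{\rm grav}\otimes\ell^2(T_Q)$ thus form a copy of $\cH_{\rm grav}$, and the reduction to LQG proceeds as before. This imposes $B=e$ in 3d and $Z=\cZ(e)$ in 3+1d. Exchanging $T_S$ and $T_Q$ gives a second unfixing, which keeps $Q$. In 3d it imposes $X=0$, the choice made in \cite{Charles}, now in the continuum.

In 3d, the constraint $B=e$ can also be imposed with loop variables only. Indeed, $X\wedge\delta e=\delta(X\wedge e)+e\wedge\delta X$ gives
\be
\theta\simeq\int_\Sigma S\wedge\delta\omega+e\wedge\delta A .
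\ee
So $\omega$ and $A$ form a connection of the compact group $\SU(2)\times\SU(2)$, and the projective limit is $\cH_{\rm AL}\otimes\cH_{\rm AL}$. The integrated version of $B-e$ is the flux of the first factor. On a graph, these fluxes are the invariant vector fields of the holonomies of $\omega$. A cylindrical function is killed by all of them exactly when it depends on $A$ alone.

\subsection{Uniqueness of gauge unfixing}

One may wonder whether section \ref{sec:half} was needed, or whether some other representation of the forms $(S,Q)$ treats the two halves on the same footing. We now show that there is none.

A state $\rho$ of the Weyl algebra is determined by the numbers $\rho(f)\equiv\rho(W(f))$. It is invariant if $\rho(uf)=\rho(f)$ for all gauge transformations and diffeomorphisms. We know three examples, the indicator functions
\be
\rho_S=\mathbf{1}_{T_S},\qquad\rho_Q=\mathbf{1}_{T_Q},\qquad\rho_0=\mathbf{1}_{\{0\}} .
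\ee
The first two are the states $|0\rangle$ of the two unfixings. The third is the trace of the Weyl algebra. In this state, every $W(f)$ with $f\neq0$ is uniformly distributed on the unit circle, so nothing is imposed. In appendix \ref{app:states}, we prove that this list is complete.

\begin{theorem}
\label{thm:states}
For $d=2$ and $d=3$, every invariant state of the Weyl algebra of $(S,Q)$ is a convex combination $p_S\,\rho_S+p_Q\,\rho_Q+p_0\,\rho_0$.
\end{theorem}

To apply this, we do not need to postulate an invariant vector. Consider any Hilbert space that carries the operators $W(f)$, unitaries $U_u$ with $U_uW(f)U_u^\dagger=W(uf)$, and a $*$-algebra $\mathfrak{A}$ of bounded operators that commute with the $W(f)$. In view of \eqref{eq:normal}, $\mathfrak{A}$ stands for the gravitational observables. We call \emph{reduction} a non-zero closed subspace $\cH_0$ which is preserved by the $U_u$ and by $\mathfrak{A}$, and on which $\mathfrak{A}$ acts irreducibly. Irreducibility says that no extra degree of freedom is left, and it holds for the kinematical representation of LQG \cite{SahlmannThiemann}.

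\begin{theorem}
\label{thm:rigid}
Let $\cH_0$ be a reduction. Suppose that $t\mapsto W(tf)\Psi$ is continuous for a single $f\neq0$ and a single non-zero $\Psi\in\cH_0$. Then either $W(g)=1$ on $\cH_0$ for all $g\in T_S$, or the same holds for all $g\in T_Q$. The representation generated by $\cH_0$ is the tensor product of $\cH_0$ with the corresponding unfixed representation.
\end{theorem}

\begin{proof}
Let $P$ be the projector onto $\cH_0$. The operator $PW(g)P$ commutes with $\mathfrak{A}$, so Schur's lemma gives $PW(g)P=\rho(g)P$. The function $\rho$ is a state, and it is invariant because $P$ commutes with the $U_u$. By Theorem \ref{thm:states}, $\rho(tf)$ is constant for $t\neq0$. By continuity, this constant is $1$, which forces $p_S=1$ or $p_Q=1$. Then $\rho(g)=1$ on $T_S$ or on $T_Q$, and the corresponding unitaries fix every vector of $\cH_0$. Finally, the map $W(g)\Psi\mapsto\Psi\otimes W(g)|0\rangle$ preserves scalar products, and it intertwines the $W(g)$, the $U_u$ and $\mathfrak{A}$.
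\end{proof}

The hypothesis holds as soon as one smeared constraint has a self-adjoint generator. The conclusion shows that the conjugate constraints then have none. So for the forms $(S,Q)$, no reduction can be defined by a Gupta-Bleuler condition, by a sum of squares of the constraint operators, or by the vanishing of their matrix elements. This is true even in 3d, where $S$ and $Q$ have the same tensor type. Theorem \ref{thm:GB} escapes this conclusion because $\phi$ depends on the triad, so that the algebra being represented is different.

A weaker obstruction applies to the usual quadratic simplicity constraint of the 3+1d theory. By \eqref{eq:ZZ}, this constraint is proportional to $s^{ab}$, a density of weight two. Let us smear $s^{ab}$ with $f_{ab}$ and its momentum with $g^{ab}$, so that $\sigma(f,g)=\int f_{ab}g^{ab}$. We take $g$ supported in a chart, with $f_{ab}(0)\int g^{ab}>0$. The rescaled field $g_\lambda(x)=\lambda^{-4}g(x/\lambda)$ is the image of $g$ by a diffeomorphism, and $\sigma(f,g_\lambda)$ grows continuously to infinity as $\lambda\to0$. Suppose that a unit vector $\Psi$ defines a diffeomorphism invariant state and that both constraints have generators. For some $t\neq0$ and all $\lambda$, the vectors $W(tf)\Psi$ and $W(tg_\lambda)\Psi$ are then at a distance less than $1/2$ from $\Psi$. We can choose $\lambda$ so that the two operators anticommute. Their products in the two orders send $\Psi$ to opposite vectors, both at a distance less than $1$ from $\Psi$, which is impossible.

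\section{Outlook}
\label{sec:outlook}

\subsection{Regge geometries}

In discrete models, the secondary simplicity constraints are related to the shape matching conditions \cite{DittrichRyan,AnzaSpeziale}. This suggested that imposing them on quantum states could lead to a Regge-like representation \cite{Charles}. In Theorem \ref{thm:GB} they are imposed, and yet every spin network survives. Their quantum imposition is therefore not enough by itself to produce shape matching. Our construction does leave room for such a representation. The factor $\cH_{\rm AL}$ can be replaced by any representation of the gravitational pair in which the symmetries act unitarily, without changing the treatment of the second class constraints.

\subsection{Self-dual variables}

By \eqref{eq:ZZ}, the equation $s=0$ says that the densitized metric $Z^TZ$ is real. This is the first reality condition of the self-dual theory, in agreement with \cite{AlexandrovReality}. Our results apply to the reality conditions when they are read as second class constraints. They do not address their implementation as adjointness relations. Moreover, the holonomies that we represent in 3+1d are those of an $\SU(2)$ connection. The space-time connection $\omega$ is a non-polynomial function of our variables, and we have not defined its holonomies as operators.

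\section{Conclusion}
\label{sec:conclusion}

The equivalence found in \cite{Charles} concerned one gauge unfixing of a 3d model on a fixed graph. We have extended it to the continuum, to both unfixings, to the simultaneous imposition of all the constraints, and to Lorentzian gravity in 3+1d. In each case, the constraints are imposed after quantization and LQG is recovered.

We have also determined when the two halves of the constraints can be treated together. As differential forms they cannot, since gauge and diffeomorphism invariance leave only the two unfixings. As half-densities they can, and the metric needed for the conversion is supplied by the gravitational field.

\appendix

\section{Classification of the invariant states}
\label{app:states}

In this appendix, we prove Theorem \ref{thm:states}. The proof is the same whether all the objects are smooth, or the test forms and gauge transformations are continuous and the diffeomorphisms semianalytic. It combines a generation lemma with two standard tools of ergodic theory: the clustering of extremal invariant states \cite{BratteliRobinson} and van der Corput's averaging argument.

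\subsection{Definitions}

\subsubsection{Transformations}

We fix a finite cover of $\Sigma$ by oriented charts $O\cong\R^d$, none of which is contained in another. Let $\cG$ be the group generated by the gauge transformations and the diffeomorphisms that have compact support in one of these charts. It acts transitively on $\Sigma$. The three states of Theorem \ref{thm:states} are invariant under all transformations, so it is enough to classify the $\cG$-invariant states.

We will use the following elementary fact. If one or two compact subsets of a chart are moved along continuous paths of invertible affine maps and stay disjoint, some diffeomorphism in $\cG$ agrees with the final affine maps near these sets. Indeed, we can cut the paths into small steps and realize each step by $x\mapsto x+\chi(x)(Ax+v)$, where $\chi$ is a bump function and the matrix $A$ and the vector $v$ are small.

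\subsubsection{Invariant subspaces}

In a chart, an element of $T$ is a function with values in
\be
\cV=(\Lambda^1\otimes\mathfrak{g})\oplus(\Lambda^{d-1}\otimes\mathfrak{g}),
\ee
where $\Lambda^p$ is the space of constant $p$-forms. A subspace $L\subset\cV$ invariant under $\GL^+(d,\R)\times G$ defines a subbundle over $\Sigma$. We write $T_L$ for the space of its sections.

The action of $\GL^+(d,\R)$ spans all the endomorphisms of $\Lambda^1$ and of $\Lambda^{d-1}$. For $d=3$, dilations distinguish these two spaces. The invariant subspaces are therefore
\be
\label{eq:L}
L=\Lambda^1\otimes V\quad(d=2),\qquad L=(\Lambda^1\otimes V_1)\oplus(\Lambda^2\otimes V_2)\quad(d=3),
\ee
where $V\subset\mathfrak{g}\oplus\mathfrak{g}$ and $V_1,V_2\subset\mathfrak{g}$ are $G$-invariant. For $f\in T$ and a chart $O$, we write $L(f,O)$ for the smallest invariant subspace that contains all the values of $f$ on $O$.

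\subsection{Generating test forms}

We set $k=12\dim\cV$. It will be important that $k$ does not depend on the test forms.

\begin{lemma}
\label{lem:gen}
Let $f\in T$, let $O$ be a chart and let $L=L(f,O)$. There are an open cube $\Delta\subset O$ and a number $\varepsilon>0$ with the following property. Every $g\in T_L$ supported in $\Delta$ and such that $\sup|g|\le\varepsilon$ is a sum of at most $k$ terms $\pm uf$, with $u\in\cG$.
\end{lemma}

\begin{proof}
Under $\SU(2)\subset G$, the space $\cV$ is a sum of spin one representations. The rotations $R_i(\tau)$ about the three axes therefore satisfy
\be
\sum_{i=1}^3\left[R_i(\tau)+R_i(-\tau)\right]=2+4\cos\tau .
\ee
Let $\chi$ be a function with compact support in $O$ and $|\chi|\le1$. We choose a function $\tau_0$ with compact support in $O$, equal to $\pi/2$ on the support of $\chi$, and we set $\tau_1=\tau_0-\arcsin(\chi/4)$. Then $4\cos\tau_1-4\cos\tau_0=\chi$ everywhere. So for all $h\in T$,
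\be
\label{eq:mult}
\chi h=\sum_{i=1}^3\left[R_i(\tau_1)+R_i(-\tau_1)-R_i(\tau_0)-R_i(-\tau_0)\right]h .
\ee
This expresses $\chi h$ through twelve gauge transforms of $h$, six with each sign.

By definition, $L$ has a basis of vectors $r_jf(x_j)$, with $x_j\in O$ and $r_j\in\GL^+(d,\R)\times G$. This group is connected. So there is $u_j\in\cG$, supported in $O$, that sends $x_j$ to the origin and acts there by $r_j$. On $O$, the forms $u_jf$ take their values in $L$. They form a basis of $L$ at the origin, hence on the closure of a small cube $\Delta$ around it. Any $g\in T_L$ supported in $\Delta$ can then be written as $\sum_j\chi_j\,u_jf$, and $|\chi_j|\le1$ if $\sup|g|$ is small enough. We conclude by applying \eqref{eq:mult} to each term.
\end{proof}

\begin{lemma}
\label{lem:subgroup}
Every $\cG$-invariant additive subgroup $\mathcal{K}$ of $T$ is equal to $T_L$ for some invariant subspace $L$.
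\end{lemma}

\begin{proof}
Let $f\in\mathcal{K}$ and let $O$ be a chart. By Lemma \ref{lem:gen}, $\mathcal{K}$ contains the small sections of $L(f,O)$ supported in $\Delta$. Taking integer multiples removes the smallness condition. The images of $\Delta$ under $\cG$ cover $\Sigma$, so a partition of unity gives $T_{L(f,O)}\subset\mathcal{K}$. Let $L$ be the sum of all the $L(f,O)$ with $f\in\mathcal{K}$. Then $T_L\subset\mathcal{K}$, and $\mathcal{K}\subset T_L$ by construction.
\end{proof}

\subsection{Extremal states}

Let $\rho$ be an extreme point of the set of $\cG$-invariant states. We work in its GNS representation, with cyclic vector $\Omega$. The group $\cG$ acts by unitaries $U_u$ that fix $\Omega$. Extremality means that only multiples of the identity commute with all the $W(f)$ and all the $U_u$ (Theorem 4.3.17 of \cite{BratteliRobinson}).

\subsubsection{Clustering}

\begin{lemma}
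\label{lem:cluster}
Let $f$ and $g$ have compact supports in a chart $O$, lying strictly on opposite sides of a hyperplane. Then $\rho(f+g)=\rho(f)\rho(g)$.
\end{lemma}

\begin{proof}
We fix a closed round ball that contains the support of $g$. A \emph{copy} of $g$ is its image by a map $x\mapsto\lambda x+v$ with $\lambda>0$, and the image of the ball is the ball of this copy. For $d\ge2$, the ordered pairs of disjoint round balls form a connected set. So any two ordered pairs $(g',g'')$ of copies with disjoint balls are related by an element of $\cG$. The number
\be
\eta=\langle W(g')\Omega|W(g'')\Omega\rangle=\rho(g''-g')
\ee
is thus the same for all such pairs.

For each $y\in O$, we choose copies $g^y_n$ whose balls are pairwise disjoint and shrink to $y$. Let $J_y$ be the weak limit of $W(g^y_n)$ along a fixed free ultrafilter. The components of a $p$-form scale as $\lambda^{-p}$, the volume of its support scales as $\lambda^d$, and we have $p\le d-1$. Hence $\sigma(g^y_n,h)\to0$ for every $h\in T$, and $J_y$ commutes with all the $W(h)$.

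Whether or not $y=y'$, we have
\be
\langle J_y\Omega|J_{y'}\Omega\rangle=\lim_n\lim_{n'}\langle W(g^y_n)\Omega|W(g^{y'}_{n'})\Omega\rangle=\eta .
\ee
It follows that $\|J_y\Omega-J_{y'}\Omega\|^2=0$. Since $\Omega$ is cyclic, the operator $J=J_y$ does not depend on $y$. By our choice of charts, each generator $u$ of $\cG$ is trivial near some point $y\in O$. Then $ug^y_n=g^y_n$ for large $n$, so $U_u$ commutes with $J$. By extremality, $J$ is a multiple of the identity, and its value is $\langle\Omega|J\Omega\rangle=\rho(g)$.

Finally, we take $y$ on the same side of the hyperplane as $g$. For large $n$, the linear interpolation between the two affine maps moves $g$ to $g^y_n$ within this half-space, while $f$ stays fixed. Therefore
\be
\rho(f+g)=\lim_n\rho(f+g^y_n)=\langle\Omega|W(f)J\Omega\rangle=\rho(f)\rho(g).
\ee
\end{proof}

\subsubsection{A uniform gap}

We measure how far $\Omega$ is from being an eigenvector of $W(f)$ by
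\be
\mathcal{D}(f)=\min_{\tau\in\R}\left\|W(f)\Omega-e^{\ii\tau}\Omega\right\|=\sqrt{2-2|\rho(f)|}\,.
\ee
The function $\mathcal{D}$ is even and $\cG$-invariant. The Weyl relations and the triangle inequality give $\mathcal{D}(f+g)\le\mathcal{D}(f)+\mathcal{D}(g)$. Its zeros thus form an invariant subgroup. By Lemma \ref{lem:subgroup}, there is an invariant subspace $L$ such that
\be
|\rho(f)|=1\iff f\in T_L .
\ee

\begin{lemma}
\label{lem:gap}
If $f\notin T_L$, then $|\rho(f)|\le1-1/k^2$.
\end{lemma}

\begin{proof}
There is a chart $O$ such that $L(f,O)\not\subset L$. By \eqref{eq:L}, we can find an element of $L(f,O)$ outside $L$ of the form
\be
\zeta=\dd x^1\wedge\dots\wedge\dd x^p\otimes v,\qquad p\le d-1 .
\ee
Let $\Delta$ and $\varepsilon$ be given by Lemma \ref{lem:gen}. We take $g=\chi\zeta$, with $\chi$ a non-zero bump function supported in $\Delta$ and $\sup|g|\le\varepsilon$. Since $g\notin T_L$, we have $|\rho(g)|<1$.

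We cut $\Delta$ into $n$ equal slabs along $x^d$ and compress $g$ affinely into each of them. Let $g_n$ be the sum of these $n$ images. As $\zeta$ does not contain $\dd x^d$, the compression leaves it unchanged. So $g_n$ is a section of $L(f,O)$ supported in $\Delta$, with $\sup|g_n|\le\varepsilon$. Lemma \ref{lem:gen} gives $\mathcal{D}(g_n)\le k\,\mathcal{D}(f)$. On the other hand, Lemma \ref{lem:cluster} gives $\rho(g_n)=\rho(g)^n$, which tends to zero. Hence $\sqrt2\le k\,\mathcal{D}(f)$, which is the claim.
\end{proof}

\subsubsection{Values outside $T_L$}

Let $f\notin T_L$. There is an open subset of a chart on which $f(x)\notin L$. Given two integers $I$ and $n$, we place $In$ small balls in this subset, separated from each other by parallel hyperplanes. The quotient $\cV/L$ is a sum of spin one representations and has no non-zero vector fixed by $\SU(2)$. So for each ball there is a gauge transformation $u_j$, supported in it, such that
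\be
h_j=u_jf-f\notin T_L .
\ee
We split the balls into $I$ groups of $n$, and we let $f_i$ be the image of $f$ by the product of the $u_j$ in the $i$-th group. For $i\neq i'$, the difference $f_i-f_{i'}$ is a sum of $2n$ separated terms $\pm h_j$. Lemmas \ref{lem:cluster} and \ref{lem:gap} then give $|\rho(f_i-f_{i'})|\le(1-1/k^2)^{2n}$. Since $\rho(f_i)=\rho(f)$, the Cauchy-Schwarz inequality yields
\be
|\rho(f)|^2\le\left\|\frac1I\sum_{i=1}^IW(f_i)\Omega\right\|^2\le\frac1I+\left(1-\frac1{k^2}\right)^{2n}.
\ee
The integers $I$ and $n$ are arbitrary, so $\rho(f)=0$.

\subsubsection{Values on $T_L$}

For $f\in T_L$, we have $W(f)\Omega=\rho(f)\Omega$. Applying the Weyl relations to $\Omega$ gives $e^{\ii\sigma(f,g)}=1$ for all $f,g\in T_L$. As $T_L$ is a vector space, $\sigma$ vanishes on it. Then $\rho$ is an invariant character of $T_L$. Equation \eqref{eq:mult} has as many positive as negative terms, so $\rho(\chi h)=1$ for every $h\in T_L$ and every $\chi$ supported in a chart with $|\chi|\le1$. A partition of unity gives $\rho(h)=1$.

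We conclude that every extremal state is the indicator function of a space $T_L$ on which $\sigma$ vanishes.

\subsection{Summary of the classification}

It remains to list these spaces. For $d=3$, the real representation $\mathfrak{g}=\CC^3$ of the Lorentz group is irreducible. By \eqref{eq:L}, the space $T_L$ is $\{0\}$, $T_S$, $T_Q$ or $T$. The last one is excluded because $\sigma$ does not vanish on it.

For $d=2$, only real multiples of the identity commute with the irreducible action of $\SU(2)$ on $\R^3$. So $V=\R^3\otimes\ell$ for some subspace $\ell\subset\R^2$, and $\ell=\R^2$ is excluded as before. If $\ell$ is spanned by $(t_1,t_2)$, then $T_L$ consists of the pairs $(t_1\alpha,t_2\alpha)$, on which
\be
\sigma=2\,t_1t_2\int_\Sigma\alpha\wedge\alpha' .
\ee
This vanishes identically only if $t_1t_2=0$. Again, $T_L$ is $\{0\}$, $T_S$ or $T_Q$.

The $\cG$-invariant states form a convex set which is compact for the weak-$*$ topology. Its extreme points are among $\rho_0$, $\rho_S$ and $\rho_Q$. By the Krein-Milman theorem, it is the convex hull of these three states. This proves Theorem \ref{thm:states}.

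\end{document}
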